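# Asymptotically sharp matrix Li-Yau-Hamilton estimates for the heat equation on Kähler manifolds

Claude

*Autonomous unpublished manuscript*

## §1 Introduction

The Li-Yau estimate [L-Y] bounds $\Delta\log u$ from below, where $u$ is a positive solution of the heat equation on a complete manifold with a lower Ricci bound. Hamilton [H1] bounded the whole Hessian of $\log u$ when the Ricci tensor is parallel and the sectional curvature is nonnegative. For the equation
$$\Big(\frac{\partial}{\partial t}-\Delta\Big)u=0\quad\text{on } M\times(0,T),\qquad 0<T\le\infty, \tag{1.1}$$
on a complete Kähler manifold $M^m$, with $\Delta=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$, Cao and Ni [C-N] proved that nonnegative holomorphic bisectional curvature alone implies
$$u_{\alpha\bar\beta}+u_\alpha V_{\bar\beta}+u_{\bar\beta}V_\alpha+uV_\alpha V_{\bar\beta}+\frac ut g_{\alpha\bar\beta}\ge0 \tag{1.2}$$
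for every $(1,0)$ vector field $V$. Their estimate has since been extended to the Kähler-Ricci flow [N], [L-L-R], to $(p,p)$-forms [N-N], to the constrained setting [R-Y-S-Z] and to Green functions [P], in each case under a nonnegativity condition on the curvature.

In this paper we allow an arbitrary lower bound. We assume that, for a constant $K\ge0$ and all $(1,0)$ vectors $\xi,\zeta$,
$$R(\xi,\bar\xi,\zeta,\bar\zeta)\ge-K\big(|\xi|^2|\zeta|^2+|g(\xi,\bar\zeta)|^2\big). \tag{1.3}$$
Equality holds on complex hyperbolic space. Our main result contains (1.2), and gives the best possible curvature term as $t\to\infty$.

**Theorem 1.1.** *Let $M^m$ be a complete Kähler manifold satisfying (1.3), and let $u$ be a positive solution of (1.1). Given $a>0$, put*
$$b(t)=(1+ma)^2\min\Big\{\frac K{2a}+\frac1t,\ \ \frac K{4a}+\frac{216\,m(1+a)^2}{t}\Big\}.$$
*Then every $(1,0)$ vector field $V$ satisfies*
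$$u_{\alpha\bar\beta}+u_\alpha V_{\bar\beta}+u_{\bar\beta}V_\alpha+uV_\alpha V_{\bar\beta}+\big(au_t+b(t)u\big)g_{\alpha\bar\beta}\ge0. \tag{1.4}$$
*For every $m\ge1$, $K>0$ and $a>0$, the limit $b(\infty)=(1+ma)^2K/4a$ cannot be lowered.*

Taking $K=0$ and letting $a\to0$ gives (1.2). No upper bound on the curvature, no bound on its derivatives, and no growth condition on $u$ is assumed.

It is remarked in [C-N] and [L-L-R] that a lower curvature bound leads to an estimate with error terms. The first entry in the minimum is an estimate of that kind, and follows from the usual maximum principle. The substance of Theorem 1.1 is the second entry, which halves the curvature term and so reaches its optimal value. (Upper bounds for $u_{\alpha\bar\beta}$ under a lower curvature bound, for bounded $u$, were recently given by Zhao and Zhu [Z-Z].)

To see the optimality, give the unit ball of $\mathbb C^m$ the metric $g_{\alpha\bar\beta}=-K^{-1}(\log(1-|z|^2))_{\alpha\bar\beta}$, for which (1.3) is an equality. Let $P=(1-|z|^2)/|1-z^1|^2$. Then $(\log P)_{\alpha\bar\beta}=-Kg_{\alpha\bar\beta}$. Also $|\nabla\log P|^2=K$, where $|\nabla\phi|^2=g^{\alpha\bar\beta}\phi_\alpha\phi_{\bar\beta}$. This is clear at the origin, and the automorphisms fixing $(1,0,\dots,0)$ act transitively and multiply $P$ by constants. Hence
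$$u=e^{K\nu(\nu-m)t}P^{\nu} \tag{1.5}$$
solves (1.1) for every real $\nu$. For $\nu=(1+ma)/2a$ and $V_\alpha=-u_\alpha/u$, the left side of (1.4) equals $(b(t)-b(\infty))ug_{\alpha\bar\beta}$. This proves the last assertion of the theorem.

Theorem 1.1 gives a sharp estimate for ancient solutions, and in particular for positive eigenfunctions.

**Corollary 1.1.** *Let $M^m$ be a complete Kähler manifold satisfying (1.3) with $K>0$. Let $u=e^f$ be a positive solution of the heat equation on $M\times(-\infty,T)$. Then $f_t\ge-m^2K/4$, and*
$$f_{\alpha\bar\beta}\ge-s\,g_{\alpha\bar\beta},\qquad|\nabla f|^2\le\frac{s^2}K,\qquad\text{where } s=\frac{mK}2+\sqrt{\frac{m^2K^2}4+Kf_t}. \tag{1.6}$$
*In particular, a positive harmonic function $u$ satisfies*
$$(\log u)_{\alpha\bar\beta}\ge-mKg_{\alpha\bar\beta},\qquad|\nabla\log u|^2\le m^2K. \tag{1.7}$$
*Equality holds in (1.6) for the solutions (1.5) with $\nu\ge m/2$, and in (1.7) for $\nu=m$.*

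*Proof of Corollary 1.1.* Take $V_\alpha=-f_\alpha$ in (1.4) and move the initial time to $-\infty$. For every $a>0$ we get
$$f_{\alpha\bar\beta}+\Big[a\Big(f_t+\frac{m^2K}4\Big)+\frac K{4a}+\frac{mK}2\Big]g_{\alpha\bar\beta}\ge0 .$$
Letting $a\to\infty$ shows that $f_t\ge-m^2K/4$. The infimum of the bracket over $a$ is then $s$. Taking the trace gives $|\nabla f|^2=f_t-\Delta f\le f_t+ms=s^2/K$. For (1.5) with $\nu\ge m/2$ one has $s=K\nu$, which gives the equality statements. ∎

Munteanu and Wang [M-W] asked whether the gradient bound in (1.7) holds under the assumption $R_{\alpha\bar\beta}\ge-(m+1)Kg_{\alpha\bar\beta}$, and they proved integral versions of it. See also G. Liu [Liu]. Corollary 1.1 gives the pointwise bound under the stronger assumption (1.3).

We next turn to the trace estimate, which needs no Kähler structure. On a complete Riemannian manifold $M^n$ with $\mathrm{Ric}\ge-(n-1)K$, Davies' form [D] of the Li-Yau estimate reads
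$$\frac{|\nabla u|^2}{u^2}-\theta\frac{u_t}u\le\frac{n(n-1)K\theta^2}{4(\theta-1)}+\frac{n\theta^2}{2t},\qquad\theta>1 .$$
The refinements in [B-Q], [L-X], [B-B-G] do not lower the first term as $t\to\infty$. On closed manifolds, Q. S. Zhang [Z] reached $\theta=1$ with constants depending on the diameter. Yu and Zhao [Y-Z] showed from the explicit heat kernel that $n(n-1)$ can be replaced by $(n-1)^2$ in constant curvature $-K$. They asked whether the Li-Yau estimates of a space form hold under the corresponding Ricci bound. Our argument answers this in the limit $t\to\infty$.

**Theorem 1.2.** *Let $M^n$, $n\ge2$, be a complete Riemannian manifold with $\mathrm{Ric}\ge-(n-1)K$, $K\ge0$. Let $u$ be a positive solution of (1.1), with $\Delta$ the Laplace-Beltrami operator. Then for every $\theta>1$,*
$$\frac{|\nabla u|^2}{u^2}-\theta\frac{u_t}u\le\frac{(n-1)^2K\theta^2}{4(\theta-1)}+\frac{216(n-1)\theta^4}t. \tag{1.8}$$

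The first term on the right is optimal for every $n$ and $\theta$. It equals the left side for $u=e^{\nu(\nu-n+1)t}x_n^\nu$ on the hyperbolic upper half-space, where $K=1$ and $\nu=(n-1)\theta/2(\theta-1)$.

The proofs have two ingredients. The first is an extension of the extremal eigenvector with a suitably chosen nonzero derivative. Optimizing such an extension is a familiar device; see Hamilton [H2], Ni-Tam [N-T] and Andrews [A]. Here it yields a sharp differential inequality, up to an error involving $\nabla(u_t/u)$. In the Riemannian case this step follows the sharp elliptic gradient estimate of Li-Wang [L-W].

The second ingredient controls that error. We apply the maximum principle to all positive solutions at once, and compare an almost extremal $u$ with the positive solution $u_t+\lambda u$. Lin and Zhang [L-Z] applied the Li-Yau estimate to time derivatives in their study of ancient solutions. To our knowledge, using this comparison to improve the estimate itself is new.

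## §2 The Compact Case

The three lemmas of this section do not use compactness, and they will serve again in §3. All manifolds are connected.

In the Kähler case, $\Delta$ and $|\nabla\phi|$ are the Laplace-Beltrami operator and the gradient norm of a constant multiple of the underlying Riemannian metric. We use this multiple throughout. On tensors, $\Delta=\frac12(\nabla_\gamma\nabla_{\bar\gamma}+\nabla_{\bar\gamma}\nabla_\gamma)$. Put $f=\log u$ and
$$L=\frac\partial{\partial t}-\Delta-2\nabla_{\nabla f}.$$
Then $f_t=\Delta f+|\nabla f|^2$ and $Lf_t=0$.

Fix $a>0$ and let $\theta=1+ma$. We treat the two theorems together, with the following notation.

* In Theorem 1.1, $-\Lambda$ is the smallest eigenvalue of $f_{\alpha\bar\beta}$, and $c=1+a$.
* In Theorem 1.2, $m=n-1$, $\Lambda=-\Delta f/m$, and $c=\theta/\sqrt m$.

In both cases set
$$G=G[u]=\Lambda-af_t,\qquad S=f_t+m\Lambda,\qquad A=216\,mc^2\ge216 .$$
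These functions are continuous, and
$$S\ge|\nabla f|^2,\qquad\theta\Lambda=G+aS,\qquad S=\theta f_t+mG. \tag{2.1}$$
We shall prove the two bounds
$$G\le\theta^2\Big(\frac K{2a}+\frac1t\Big), \tag{2.2}$$
$$G\le\theta^2\Big(\frac K{4a}+\frac At\Big). \tag{2.3}$$
In the Kähler case they give (1.4), because the first four terms of (1.4) add up to $uf_{\alpha\bar\beta}+u(f_\alpha+V_\alpha)(f_{\bar\beta}+V_{\bar\beta})$. In the Riemannian case $mG=|\nabla f|^2-\theta f_t$, so (2.3) is (1.8).

A *support function* at a point is a smooth function $\psi$, defined in a space-time neighborhood of the point, with $\psi\le G$ and with equality at the point.

**Lemma 2.1.** *Under the assumptions of Theorem 1.1, the following hold at any point $(x_0,t_0)$.*

(i) *There is a support function $\psi$ with $L\psi\le2KS-\Lambda^2$.*

(ii) *If $\Lambda>0$ and $\Lambda^2\ge KS$, there are a support function $\psi$ and a number $Z\ge0$ with*
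$$L\psi\le KS-\Lambda^2+2\sqrt K\,\big(cZ+|\nabla\psi|\big). \tag{2.4}$$
*Moreover, if $\lambda$ is a constant for which $w=u_t+\lambda u$ is positive near $(x_0,t_0)$, and $X=f_t+\lambda$, then*
$$G[w]\ge G+\frac{\psi_t}X+\frac{Z^2}{X^2}. \tag{2.5}$$

*Proof.* Differentiating $f_t=\Delta f+|\nabla f|^2$ and commuting derivatives gives the standard identity (see [L-L-R, §2])
$$Lf_{\alpha\bar\beta}=R_{\alpha\bar\beta\gamma\bar\delta}\big(f_{\delta\bar\gamma}+f_\delta f_{\bar\gamma}\big)-\tfrac12\big(R_{\alpha\bar\gamma}f_{\gamma\bar\beta}+f_{\alpha\bar\gamma}R_{\gamma\bar\beta}\big)+f_{\alpha\gamma}f_{\bar\gamma\bar\beta}+f_{\alpha\bar\gamma}f_{\gamma\bar\beta}.$$
Let $\Lambda_0=\Lambda(x_0,t_0)$ and $N_{\alpha\bar\beta}=f_{\alpha\bar\beta}+\Lambda_0g_{\alpha\bar\beta}$. Choose holomorphic normal coordinates at $x_0$ in which $N(x_0,t_0)$ is diagonal, with entries $0=\mu_1\le\dots\le\mu_m$. Then $\sum_j\mu_j=S-|\nabla f|^2$. By (1.3), at $(x_0,t_0)$,
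$$\begin{aligned}(LN)_{1\bar1}&=\sum_{j\ge2}R_{1\bar1j\bar j}\,\mu_j+R_{1\bar1\gamma\bar\delta}f_\delta f_{\bar\gamma}+\sum_\gamma|f_{1\gamma}|^2+\Lambda^2\\&\ge\Lambda^2-KS-K|f_1|^2+\sum_\gamma|f_{1\gamma}|^2 .\end{aligned} \tag{2.6}$$

For a constant $\kappa\in\mathbb C$, define
$$v=\frac\partial{\partial z^1}+\kappa\sum_{j\ge2}z^j\frac\partial{\partial z^j},\qquad\psi=-\frac{f_{\alpha\bar\beta}v^\alpha\bar v^\beta}{|v|^2}-af_t=\Lambda_0-af_t-\frac{N(v,\bar v)}{|v|^2}.$$
This $\psi$ is a support function. At $(x_0,t_0)$ we have
$$N(v,\cdot)=0,\qquad\nabla_{\bar\gamma}v=0,\qquad\nabla_1v=0,\qquad\nabla_jv=\kappa\frac{\partial}{\partial z^j}\quad(j\ge2).$$
Also $|v|^2=1+O(|z|^2)$ and $Lf_t=0$. Therefore, at that point,
$$\psi_1=-af_{t1}-\nabla_1f_{1\bar1},\qquad-L\psi=(LN)_{1\bar1}-2\,\mathrm{Re}\,(\bar\kappa E)-|\kappa|^2\big(S-|\nabla f|^2\big), \tag{2.7}$$
where $E=\sum_{j\ge2}\nabla_jf_{1\bar j}$. The Kähler condition gives $\nabla_jf_{1\bar j}=\nabla_1f_{j\bar j}$. Using $\Delta f=f_t-|\nabla f|^2$, we find
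$$E=(\Delta f)_1-\nabla_1f_{1\bar1}=\Lambda f_1-\sum_\gamma f_{1\gamma}f_{\bar\gamma}+(1+a)f_{t1}+\psi_1 .$$
Substituting this and (2.6) into (2.7) yields
$$\begin{aligned}-L\psi\ge{}&\Lambda^2-KS+\sum_\gamma|f_{1\gamma}+\kappa f_\gamma|^2\\&-\Big[K|f_1|^2+2\Lambda\,\mathrm{Re}\,(\bar\kappa f_1)+|\kappa|^2S\Big]-2\,\mathrm{Re}\,\big(\bar\kappa\,(cf_{t1}+\psi_1)\big).\end{aligned} \tag{2.8}$$
Since $|f_1|^2\le S$, the choice $\kappa=0$ proves (i).

For (ii), take $\kappa=-Kf_1/\Lambda$, evaluated at $(x_0,t_0)$, and let $Z=|f_{t1}|$. The square bracket in (2.8) equals $K|f_1|^2(KS/\Lambda^2-1)\le0$. Moreover $|\kappa|^2\le K^2S/\Lambda^2\le K$. This proves (2.4).

Finally, $\log w=f+\log X$, and $\psi_t=-X_{1\bar1}-aX_t$ at $(x_0,t_0)$. Hence
$$G[w]\ge-(\log w)_{1\bar1}-a(\log w)_t=G+\frac{\psi_t}X+\frac{|f_{t1}|^2}{X^2},$$
which is (2.5). ∎

**Lemma 2.2.** *Under the assumptions of Theorem 1.2, statements (i) and (ii) of Lemma 2.1 hold with $\psi=G$ and $Z=|\nabla f_t|/\sqrt m$.*

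*Proof.* Here $S=|\nabla f|^2$, and Bochner's formula gives
$$mLG=L|\nabla f|^2\le-2|\nabla^2f|^2+2mKS. \tag{2.9}$$
Since $|\nabla^2f|^2\ge m^2\Lambda^2/(m+1)\ge m\Lambda^2/2$, statement (i) follows.

For (ii), put $r=\sqrt{KS}\le\Lambda$, and choose an orthonormal frame with $\nabla f=|\nabla f|e_1$. Then
$$\begin{aligned}|\nabla^2f|^2-mr^2&\ge f_{11}^2+\frac{(m\Lambda+f_{11})^2}m-mr^2\\&=f_{11}^2+\frac{(m(\Lambda-r)+f_{11})^2}m+2mr(\Lambda-r)+2rf_{11}\\&\ge\frac{m^2}{m+1}(\Lambda-r)^2+2mr(\Lambda-r)+2rf_{11}\\&\ge\frac m2(\Lambda^2-r^2)+2rf_{11}.\end{aligned}$$
We also have $2rf_{11}=\sqrt K\,(|\nabla f|^2)_1=\sqrt K\,(mG_1+\theta f_{t1})$. Together with (2.9), this gives (2.4). Substituting $\log w=f+\log X$ into $G[w]=-\frac1m\Delta\log w-a(\log w)_t$ gives (2.5), with equality. ∎

From now on we use only (2.1) and statements (i) and (ii), so the arguments apply to both theorems. Write
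$$p=\frac{\theta K}{4a},\qquad q=\frac{aS}\theta,\qquad h=h[u]=\frac G{\theta^2}-\frac K{4a}.$$
By (2.1),
$$KS=4pq,\qquad\Lambda=p+q+\theta h. \tag{2.10}$$

The next lemma is the main step. It shows that, if (2.3) fails, an almost extremal solution cannot have a maximum point, even after a small perturbation.

**Lemma 2.3.** *Let $K>0$, and assume that (2.2) holds for all positive solutions on $M$ and all $a>0$. Fix $a$, and let*
$$\eta=\sup\Big(h[u](x,t)-\frac At\Big),$$
*the supremum being over all $T$, all positive solutions $u$ of (1.1), and all $(x,t)\in M\times(0,T)$. By (2.2), $\eta\le K/4a$. Suppose that $\eta>0$.*

*Then for all sufficiently small $\epsilon>0$ there do not exist a positive solution $u$, a smooth function $\rho$ on $M$ with $|\nabla\rho|\le\epsilon$ and $|\Delta\rho|\le\epsilon$, and a point $(x_0,t_0)$ such that*

(a) *$h-A/t>\eta-\epsilon$ at $(x_0,t_0)$;*

(b) *$h-A/t-\rho$ attains its maximum over $M\times(0,t_0]$ at $(x_0,t_0)$.*

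*Proof.* Suppose that such data exist, with $\epsilon<\eta/2$. Unless otherwise stated, quantities are evaluated at $(x_0,t_0)$. The constants $C_1,C_2$ below depend only on $m$, $a$ and $K$. Put $\sigma=p+q$.

*Step 1: the maximum principle.* By (a), $h>A/t_0+\eta/2$. Hence $\Lambda>\sigma>0$, and (2.10) gives
$$\Lambda^2-KS=(p-q)^2+2\theta\sigma h+\theta^2h^2\ge2\theta\sigma\Big(\frac A{t_0}+\frac\eta2\Big)+\frac{\theta^2A}{t_0^2}. \tag{2.11}$$
So (ii) applies, and provides $\psi$ and $Z$. By (b),
$$\psi_t\ge-\frac{\theta^2A}{t_0^2},\qquad|\nabla\psi|\le\theta^2\epsilon,\qquad\Delta\psi\le\theta^2\epsilon. \tag{2.12}$$
Thus $-L\psi\le\theta^2(A/t_0^2+\epsilon+2\epsilon|\nabla f|)$. We combine this with (2.4) and (2.11). Since $\sqrt K|\nabla f|\le2\sqrt{pq}\le\sigma$ and $1\le\sigma/p$, we obtain
$$2\theta\sigma\Big(\frac A{t_0}+\frac\eta2\Big)\le2c\sqrt K\,Z+C_1\epsilon\sigma. \tag{2.13}$$

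*Step 2: a second positive solution.* Apply (2.2) with $1/m$ in place of $a$. Since $S\ge0$, the last identity in (2.1) gives
$$f_t\ge-\frac{2m}t-m^2K\qquad\text{on all of }M\times(0,T).$$
Define the constants
$$\tau=\frac{mK}{6p\sigma},\qquad\lambda=\frac{2m}\tau+m^2K .$$
Then $w=u_t+\lambda u$ solves the heat equation and is positive for $t>\tau$.

We check that $\tau<t_0/2$. Note that $mK<4p$ and $p>K/4a$. Therefore $\tau<2/(3p)<8a/(3K)$. On the other hand, (a) and (2.2) give $A/t_0<h\le K/4a+1/t_0$, so $t_0>4a(A-1)/K$. The claim follows.

Next we bound $X=f_t+\lambda=S-m\Lambda+m^2K+2m/\tau$, which is positive. Since $\Lambda>p$ and $mK<4p$,
$$KX\le4pq+mK(mK-p)+12p\sigma\le4pq+12p^2+12p\sigma .$$
Consequently
$$KX\le24p\sigma\le24\sigma^2,\qquad\tau X\le4m. \tag{2.14}$$

*Step 3: comparison of the two solutions.* The function $w(x,t+\tau)$ is one of the solutions in the definition of $\eta$. Hence $h[w](x_0,t_0)\le A/(t_0-\tau)+\eta$. By (a),
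$$G[w]-G\le\theta^2\Big(\epsilon+\frac A{t_0-\tau}-\frac A{t_0}\Big)\le\theta^2\Big(\epsilon+\frac{2A\tau}{t_0^2}\Big).$$
Now (2.5), (2.12) and (2.14) give
$$Z^2\le X^2\big(G[w]-G\big)-X\psi_t\le\theta^2\Big(\epsilon X^2+\frac{AX(2\tau X+1)}{t_0^2}\Big)\le\theta^2\Big(\epsilon X^2+\frac{9mAX}{t_0^2}\Big).$$
Using (2.14) again,
$$KZ^2\le\theta^2\sigma^2\Big(\frac{576\,p^2\epsilon}K+\frac{216\,mA}{t_0^2}\Big).$$
Our choice of $A$ means that $c\sqrt{216\,mA}=A$. Therefore
$$c\sqrt K\,Z\le\theta\sigma\Big(\frac A{t_0}+C_2\sqrt\epsilon\Big).$$
Insert this into (2.13) and divide by $\sigma$. The terms containing $t_0$ cancel, and we are left with
$$\theta\eta\le C_1\epsilon+2\theta C_2\sqrt\epsilon .$$
This is false for small $\epsilon$. ∎

*Proof of Theorems 1.1 and 1.2 (the compact case).* We first prove (2.2). Let $k=G/\theta^2-K/2a$, so that $\Lambda=2p+q+\theta k$. At a point where $k>0$,
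$$\Lambda^2-2KS=(2p-q)^2+2\theta k(2p+q)+\theta^2k^2\ge2ak|\nabla f|^2+\theta^2k^2 .$$
Let $\psi$ be given by (i). Then $\tilde k=\psi/\theta^2-K/2a$ touches $k$ from below at that point, and there
$$L\tilde k\le-k^2-\frac{2a}{\theta^2}\,k|\nabla f|^2. \tag{2.15}$$

Fix $0<\delta<t_1<T$. Suppose that $(t-\delta)k$ has a positive maximum over $M\times[\delta,t_1]$, attained at $(x_0,t_0)$. At that point,
$$0\le L\big((t-\delta)\tilde k\big)\le k-(t_0-\delta)k^2 .$$
Hence $(t-\delta)k\le1$ on $M\times[\delta,t_1]$. Letting $\delta\to0$ proves (2.2).

If $K=0$, then (2.3) follows from (2.2). Let $K>0$, and suppose that (2.3) fails, so that $\eta>0$. Given a small $\epsilon>0$, choose a positive solution $u$ and a point $(x_1,t_1)$ at which $h-A/t>\eta-\epsilon$. By (2.2),
$$h-\frac At\le\frac K{4a}-\frac{A-1}t. \tag{2.16}$$
So $h-A/t$ attains its maximum over $M\times(0,t_1]$. The maximum point satisfies (a) and (b) with $\rho=0$, which contradicts Lemma 2.3. ∎

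## §3 The Complete Noncompact Case

Now let $M$ be complete and noncompact. We need only produce the maximum points used in §2. Condition (1.3) implies $R_{\alpha\bar\beta}\ge-(m+1)Kg_{\alpha\bar\beta}$, so in both theorems the Ricci curvature is bounded below. We may therefore use the following result, which is [S-Y, Chapter I, Theorem 4.2] after multiplying the function there by a small constant.

**Lemma 3.1.** *On a complete noncompact Riemannian manifold with Ricci curvature bounded below, there is a smooth proper function $\rho_0:M\to[0,\infty)$ with $|\nabla\rho_0|\le1$ and $|\Delta\rho_0|\le1$.*

*Proof of Theorems 1.1 and 1.2 (the noncompact case).* We obtain (2.2) by the cutoff argument of [L-Y]. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $0<\epsilon<1$, let $\phi=\chi(\epsilon\rho_0)^2$. Then $\phi$ has compact support, and
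$$|\nabla\phi|^2\le C\epsilon^2\phi,\qquad|\Delta\phi|\le C\epsilon,$$
where $C$ depends only on $\chi$.

Fix $0<\delta<t_1<T$, and let $F=(t-\delta)\phi k$ on $M\times[\delta,t_1]$. If $F$ is positive somewhere, it attains its maximum at a point $(x_0,t_0)$ where $t_0>\delta$, $\phi>0$ and $k>0$. Take $\tilde k$ as in (2.15). At this point $\phi\nabla\tilde k=-k\nabla\phi$ and $L((t-\delta)\phi\tilde k)\ge0$. Expanding the last inequality and dividing by $k$, we get
$$\begin{aligned}F&\le\phi+(t_0-\delta)\Big(-\frac{2a}{\theta^2}\phi|\nabla f|^2+2|\nabla f||\nabla\phi|+|\Delta\phi|+\frac{2|\nabla\phi|^2}\phi\Big)\\&\le1+t_1\Big(|\Delta\phi|+\Big(2+\frac{\theta^2}{2a}\Big)\frac{|\nabla\phi|^2}\phi\Big)\\&\le1+Ct_1\Big(3+\frac{\theta^2}{2a}\Big)\epsilon .\end{aligned}$$
Let $\epsilon\to0$ and then $\delta\to0$. This proves (2.2) for every positive solution and every $a>0$. In particular, (2.16) holds.

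It remains to prove (2.3) for $K>0$. Suppose that $\eta>0$. Given a small $\epsilon>0$, choose a positive solution $u$ and a point $(x_1,t_1)$ at which $h-A/t>\eta-\epsilon$. Then choose $\delta\in(0,\epsilon)$ so small that
$$Q=h-\frac At-\delta\rho_0$$
still exceeds $\eta-\epsilon$ at $(x_1,t_1)$.

By (2.16) and the properness of $\rho_0$, the set of points of $M\times(0,t_1]$ where $Q\ge\eta-\epsilon$ is compact. Hence $Q$ attains its maximum over $M\times(0,t_1]$ at some point $(x_0,t_0)$. Since $\rho_0\ge0$, this point satisfies (a) and (b) with $\rho=\delta\rho_0$. This contradicts Lemma 2.3, and both theorems are proved. ∎

**Remarks.** (i) Only the time-independent terms in (2.3) and (1.8) are asserted to be optimal. We make no such claim for the number $216$, or for the dependence of the coefficient of $1/t$ on $a$. In particular, we do not know whether (1.4) holds with $b(t)=(1+ma)^2(K/4a+1/t)$.

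(ii) Taking the trace in (1.4), with $V_\alpha=-u_\alpha/u$ and $\theta=1+ma$, gives
$$\frac{|\nabla u|^2}{u^2}-\theta\frac{u_t}u\le\frac{m^2K\theta^2}{4(\theta-1)}+\frac{216\,\theta^2(m+\theta-1)^2}t .$$
The first term on the right is attained by (1.5). Our proof uses the bisectional curvature in (2.6), so the question of [M-W] under a Ricci bound alone is not settled here.
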